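# Critical Gaussian multiplicative chaos: the optimal tail remainder and the exact modulus of continuity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barral, Kupiainen, Nikula, Saksman and Webb proved that the mass of critical chaos has tail asymptotic to $c/\lambda$, and that sets of diameter $r$ have mass $O((\log 1/r)^{-a})$ for every $a<1/2$. We sharpen both theorems in every dimension $d$. For non-degenerate fields with smooth covariance remainder, the error in the tail is $O(\lambda^{-1-\delta})$ for every $\delta<1/\sqrt d$, and the threshold $1/\sqrt d$ is optimal. For the modulus of continuity, we give an integral test for the upper functions, and a lower law of the iterated logarithm with an explicit random constant.

## 1. Introduction

Let $X$ be a centred Gaussian field on an open set $U\subset\mathbb R^d$ with covariance
$$C_X(x,y)=-\log|x-y|+L(x,y),\qquad L\in H^s_{\rm loc}(U\times U),\quad s>d .$$
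Put $\gamma=\sqrt{2d}$ and let $X_\varepsilon$ be a mollification of $X$. The critical chaos is the limit in probability
$$\mu_X(dx)=\lim_{\varepsilon\to0}\sqrt{\tfrac\pi2\log\tfrac1\varepsilon}\;e^{\gamma X_\varepsilon(x)-d\,\mathbb EX_\varepsilon(x)^2}dx ;$$
see [DRSV, JS, JSW, La]. We write $\mu_X(g)=\int g\,d\mu_X$.

### Known results

**The tail.** For exactly scale invariant fields with $d\le2$, [BKNSW] proved that the mass of a cube has tail asymptotic to $c/\lambda$. Wong [W1] extended this to general fields in all dimensions. In our normalisation, his result is
$$\mathbb P(\mu_X(g)>\lambda)=\frac{\int g}{\gamma\lambda}+o(\lambda^{-1}),$$
where $g$ is a continuous nonnegative function restricted to a Jordan measurable open set. It gives no rate. To my knowledge, more is known at criticality only in the one-dimensional cases where the law of the total mass is explicit [Re, RZ]. For subcritical chaos of the planar free field, a power saving was obtained in [RV].

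**The modulus of continuity.** In [BKNSW] it is proved that $\mu_X(B)=O((\log 1/|B|)^{-a})$ uniformly over small cubes $B$, for each $a<1/2$. Optimality was left open. Wong [W2] observed that this bound extends to all dimensions, and proved that almost surely
$$\limsup_{|B|\to0}\sqrt{\log (1/|B|)}\;\mu_X(B)>0 .$$
These results determine the exponent $1/2$, but leave a factor $(\log 1/|B|)^{o(1)}$ undetermined.

### New results

Let $\mathcal D_n$ be the family of half-open dyadic cubes of side $2^{-n}$. For a compactly supported Borel function $g\ge0$ and $0<\beta\le1$, set
$$\|g\|_\beta=\sup g+\sup_{n\ge0}2^{n(\beta-d)}\sum_{Q\in\mathcal D_n}\operatorname{osc}_Qg .$$
This is finite when $g$ is a $\beta$-Hölder function times the indicator of a bounded Lipschitz domain.

Call $X$ *non-degenerate* if for each compact $A\subset U$ there is $c>0$ such that $\operatorname{Var}X(\rho)\ge c\|\rho\|^2_{H^{-d/2}}$ for all smooth $\rho$ supported in $A$. The planar Dirichlet free field is non-degenerate. So is the exactly scale invariant kernel $-\log|x-y|$ on a ball of radius $1$ when $d\le2$, because it dominates the Green kernel of the disc as a quadratic form.

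**Theorem 1 (tail).** *Let $X$ be non-degenerate and let $A\subset U$ be compact.*

*(a) Let $0<\beta\le\min\{1,(s-d)/2\}$ and $0<\delta<\sqrt{\beta/d}$. There is a constant $C$ such that, for all $g\ge0$ supported in $A$ and all $\lambda>0$,*
$$\Big|\mathbb P(\mu_X(g)>\lambda)-\frac{\int g}{\sqrt{2d}\,\lambda}\Big|\le C\Big(\frac{\|g\|_\beta}{\lambda}\Big)^{1+\delta}. \tag{1.1}$$
*In particular, if $L$ is smooth and $g$ is the indicator of a Lipschitz domain, every $\delta<1/\sqrt d$ is allowed.*

*(b) Let $\delta>1/\sqrt d$, and let $Q,Q'\subset A$ be dyadic cubes of equal size that share a face. For at least one of $g=1_Q,\ 1_{Q'},\ 1_{Q\cup Q'}$, the left side of (1.1) is not $O(\lambda^{-1-\delta})$.*

Call a Borel function $g\ge0$ *admissible* if it is bounded, compactly supported in $U$, continuous $\mu_X$-almost everywhere, and $\mu_X(g)>0$. Define
$$\omega_g(t)=\sup_{x}\int_{B(x,e^{-t})}g\,d\mu_X .$$

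**Theorem 2 (modulus of continuity).** *Let $X$ be any field as above, possibly degenerate. Let $h>0$ be a nonincreasing function defined for large $t$. Almost surely, the following hold for all admissible $g$ simultaneously.*

*(a)*
$$\limsup_{t\to\infty}\frac{\omega_g(t)}{h(t)}=\begin{cases}0&\text{if }\int^\infty\frac{dt}{t^{3/2}h(t)}<\infty,\\[2pt] \infty&\text{otherwise.}\end{cases}$$

*(b)*
$$\liminf_{t\to\infty}\sqrt t\,(\log\log t)\,\omega_g(t)=\frac{\mu_X(g)}{\sqrt{\pi d}} .$$

For example, let $\mu_{\sqrt2}$ be the measure on $[0,1]$ studied in [BKNSW], and put $\varpi(r)=\sup_{|I|\le r}\mu_{\sqrt2}(I)$. Then almost surely
$$\limsup_{r\to0}\frac{\sqrt{\log\frac1r}\;\varpi(r)}{\log\log\frac1r\,(\log\log\log\frac1r)^p}=\begin{cases}0,&p>1,\\ \infty,&p\le1,\end{cases}$$
$$\liminf_{r\to0}\sqrt{\log\tfrac1r}\,\big(\log\log\log\tfrac1r\big)\,\varpi(r)=\frac{\mu_{\sqrt2}([0,1])}{\sqrt\pi}.$$

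Theorem 1 makes no claim about the endpoint $\delta=1/\sqrt d$ or about degenerate fields.

### Credit for methods

The barrier martingales and their $L^2$ comparison come from [DRSV, La]. Mixed moments and the Poisson equation are used as in [BKNSW], which follows Buraczewski [Bu]. The main new step for the tail is Lemma 3.2. Poisson approximation for the masses of small cubes was used in [W2].

Integral tests of the same shape are known for other observables: for branching random walks [Hu], and for Fourier coefficients of critical chaos on the circle [CCFG]. The latter paper also contains a one-dimensional rate for the convergence in Lemma 2.2, and a finite-time approximation similar in purpose to Lemma 4.1(ii). Lemma 5.1 is a variant of decompositions in [JSW, AJJ].

Sections 2–4 treat star-scale invariant fields. Section 5 passes to general fields.

## 2. Star-scale invariant chaos

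A *seed of exponent* $\alpha\in(0,2]$ is a continuous positive definite function $\kappa:\mathbb R^d\to[0,1]$ with $\kappa(0)=1$, $\kappa(x)=0$ for $|x|\ge1$, and $1-\kappa(x)\le C|x|^\alpha$. Put
$$K_t(x)=\int_0^t\kappa(e^ux)\,du,\qquad K=K_\infty .$$
Let $X_t(x)$ be the continuous centred Gaussian field with covariance $\mathbb EX_t(x)X_u(y)=K_{t\wedge u}(x-y)$, and let $(\mathcal F_t)$ be its filtration. Set
$$S_t(x)=\gamma t-X_t(x),\qquad M_t(dx)=e^{dt-\gamma S_t(x)}dx .$$

Throughout Sections 2–4, $\ell=\log2$ and
$$0<\beta<\alpha/2,\qquad 0<\delta<\sqrt{\beta/d},\qquad\sigma=1+\delta<2 .$$
We fix an arbitrary finite union $\Lambda\supset[0,1)^d$ of cubes of $\mathcal D_0$. Constants may depend on these data. Two cubes *touch* if their closures meet.

Under the tilted law $e^{dt-\gamma S_t(x)}\mathbb P$, the process $(S_u(x))_{u\le t}$ is a standard Brownian motion. Under $\mathbf P_q$, let $B$ be a Brownian motion started at $q$, and let $\zeta$ be its hitting time of $0$. By reflection, the killed density at time $u$ and position $y$ is at most $Cqyu^{-3/2}$. Hence
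$$\mathbf E_q[e^{-cB_u};\zeta>u]\le C_c\,q(1+u)^{-3/2}\qquad(c>0,\ q\ge1). \tag{2.1}$$

For $Q\in\mathcal D_n$ write $t=n\ell$. Let $x_Q$ be the centre of $Q$, and let $Q^*$ be the concentric closed cube with three times the side. Define
$$\Omega_Q=\sup_{x\ne y\in Q^*}\frac{|X_t(x)-X_t(y)|}{(2^n|x-y|)^\beta}+\sup_{x\in Q^*,\ t\le u\le t+\ell}|S_u(x)-S_t(x_Q)|,$$
$$w_Q=e^{-\gamma S_t(x_Q)+2\gamma\Omega_Q},\qquad \mathcal E_n=\sum_{Q\in\mathcal D_n,\,Q\subset\Lambda}w_Q^\sigma .$$
For $q\ge1$, let $I^q_t(x)=1\{S_u(x)>-q\text{ for all }u\le t\}$. Let $\mathcal A_q$ be the event that $I_t^q(x)=1$ for all $t\ge0$ and $x\in\Lambda$.

**Lemma 2.1.** *For $p>0$, $Q\in\mathcal D_n$ and $q\ge1$,*
$$\mathbb Ew_Q^p\le C_p2^{n(d(p-1)^2-d)},\qquad \mathbb E\inf_{Q^*}e^{-p\gamma S_{n\ell}}\ge c_p2^{n(d(p-1)^2-d)}, \tag{2.2}$$
$$\mathbb P(\mathcal A_q^c)\le Cqe^{-\gamma q},\qquad \mathbb E[\mathcal E_n;\mathcal A_q]\le C_q(1+n)^{-5/4}. \tag{2.3}$$

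*Proof.* For $u,v\in[t,t+\ell]$ we have
$$\mathbb E|X_u(x)-X_v(y)|^2\le C\big(|u-v|+(2^n|x-y|)^\alpha\big).$$
By Kolmogorov's criterion and Borell's inequality, $\Omega_Q$ has Gaussian tails, uniformly in $n$ and $Q$.

Tilting by $e^{-p\gamma S_t(x_Q)}$ shifts $X_u(x)$, for $u\ge t$, by $p\gamma K_t(x-x_Q)$. Since $|\kappa(x)-\kappa(y)|^2\le2(1-\kappa(x-y))$, we have $|K_t(x)-K_t(y)|\le C(2^n|x-y|)^{\alpha/2}$. So $\Omega_Q$ also has uniform Gaussian tails under the tilted law. Together with $\mathbb Ee^{-p\gamma S_t(x_Q)}=2^{n(d(p-1)^2-d)}$, this gives (2.2).

Now use the tilt with $p=1$, Hölder's inequality with exponents $6/5$ and $6$, and (2.1):
$$\sum_{Q\in\mathcal D_n,\,Q\subset\Lambda}\mathbb E[w_Q^\sigma I_t^q(x_Q)]\le Ce^{\delta\gamma q}\,\mathbf E_q[e^{-\frac65\delta\gamma B_t};\zeta>t]^{5/6}\le Cqe^{\delta\gamma q}(1+n)^{-5/4}.$$
This proves the second bound in (2.3).

If $\mathcal A_q$ fails, take the least $n$ such that $S_u(x)\le-q$ for some $u\in[n\ell,(n+1)\ell]$ and $x\in\Lambda$. The cube $Q\in\mathcal D_n$ containing $x$ then has $I^q_{n\ell}(x_Q)=1$ and $w_Q\ge e^{\gamma q}$. Markov's inequality and summation over $n$ give the first bound. ∎

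We need almost sure convergence along sparse sequences, also for non-smooth seeds. We therefore include a short construction of the chaos.

**Lemma 2.2.** *There is a random Radon measure $\mu$ such that, for each bounded Borel $f$ with bounded support,*
$$\sqrt{\pi t/2}\,M_t(f)\to\mu(f).$$
*The convergence holds in probability, and almost surely along any sequence with $\sum t_j^{-1/4}<\infty$. The variable $Y=\mu([0,1)^d)$ satisfies*
$$\mathbb E[Y\wedge\lambda]\sim\gamma^{-1}\log\lambda\qquad(\lambda\to\infty). \tag{2.4}$$
*In particular, $\mathbb P(Y>\lambda)=O(\lambda^{-1}\log\lambda)$ and $\mathbb EY^p<\infty$ for $0<p<1$.*

*Proof.* We may assume that $|f|\le1_\Lambda$. Let $\Phi(x)$ be a fixed square integrable functional of the path $S_\cdot(x)$, and put $\Phi_u(x)=\mathbb E[\Phi(x)\mid\mathcal F_u]$.

For $u=\log_+(1/|x-y|)$, the paths at $x$ and $y$ are conditionally independent given $\mathcal F_u$. Thus
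$$|\mathbb E\Phi(x)\Phi(y)|=|\mathbb E\Phi_u(x)\Phi_u(y)|\le\mathbb E\Phi_u(0)^2.$$
Integrating in $x$ and $y$ gives
$$\mathbb E\Big(\int f\Phi\Big)^2\le C(\mathbb E\Phi(0))^2+C\int_0^\infty e^{-du}\,\mathbb E\Phi_u(0)^2\,du. \tag{2.5}$$
Whenever $\Phi_u=I_u^qe^{du-\gamma S_u}\Delta(S_u+q)$ for a function $\Delta$, tilting shows that
$$e^{-du}\,\mathbb E\Phi_u(0)^2=e^{\gamma q}\,\mathbf E_q[e^{-\gamma B_u}\Delta(B_u)^2;\zeta>u]. \tag{2.6}$$

The density $D^q_t=(S_t+q)I_t^qe^{dt-\gamma S_t}$ is a nonnegative martingale with mean $q$. By (2.1) and (2.6),
$$e^{-du}\,\mathbb ED_u^q(0)^2\le Cqe^{\gamma q}(1+u)^{-3/2}.$$
Let $\mu^q$ be the almost sure vague limit of $D^q_t(x)dx$. By (2.5) with $\Phi=D^q_t$, the martingale $D_t^q(f)=\int fD_t^q$ is bounded in $L^2$. Hence $D_t^q(f)=\mathbb E[\mu^q(f)\mid\mathcal F_t]$, first for continuous $f$ and then for Borel $f$ by a monotone class argument. Using also $\Phi=D^q_T-D^q_t$ and letting $T\to\infty$, we get
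$$\mathbb E\mu^q(f)=q\int f,\qquad\mathbb E\mu^q(f)^2\le Cqe^{\gamma q},\qquad\mathbb E(\mu^q(f)-D_t^q(f))^2\le C_qt^{-1/2}. \tag{2.7}$$

Next take $t\ge2$ and $\Phi=\sqrt{\pi t/2}\,I^q_te^{dt-\gamma S_t}-D_t^q$. For $u\le t$, formula (2.6) applies with
$$\Delta(y)=\sqrt{\pi t/2}\;\mathbf P_y(\zeta>t-u)-y .$$
We have $\mathbf P_y(\zeta>v)=\mathbf P_0(|B_v|<y)$. It follows that
$$|\Delta(y)|\le C\,\frac{yu+y^3}t\quad(u\le t/2),\qquad \Delta(y)^2\le C\,\frac{(1+y)^2\,t}{1+t-u}\quad(t/2\le u\le t).$$
For $u\ge t$ we have $\Phi_u=\Phi_t$. By (2.1), these three ranges contribute $O_q(t^{-1/2})$, $O_q(t^{-1/2}\log t)$ and $O_q(t^{-1/2})$ to (2.5). The squared mean is $O_q(t^{-2})$. With (2.7), we obtain
$$\mathbb E\big(\sqrt{\pi t/2}\,M_t(fI^q_t)-\mu^q(f)\big)^2\le C_qt^{-1/2}\log t. \tag{2.8}$$

The measures $\mu^q$ increase with $q$. Let $\mu$ be their limit. By (2.8), on $\mathcal A_q$ we have $\mu^{q'}=\mu^q$ on $\Lambda$ for each $q'\ge q$, and so $\mu=\mu^q$ there. The convergence statements now follow from (2.3), (2.8) and Borel–Cantelli.

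Finally, (2.3), (2.7) and the inequality $y\wedge\lambda\ge y-y^2/\lambda$ give
$$q-Cqe^{\gamma q}/\lambda\le\mathbb E[Y\wedge\lambda]\le q+C\lambda qe^{-\gamma q}.$$
Taking $\gamma q=(1-\varepsilon)\log\lambda$ on the left and $\gamma q=(1+\varepsilon)\log\lambda$ on the right proves (2.4). ∎

By construction, $\mu$ is stationary, and its restrictions to sets at distance at least $1$ are independent.

For $t=n\ell$, the field $(X_{t+u}-X_t)(2^{-n}y)$ is a copy of $X_u(y)$ independent of $\mathcal F_t$. Let $\mu'$ be its chaos. Simultaneously for all $Q\in\mathcal D_n$,
$$\mu(Q)=\mu'(g_Q),\qquad g_Q(y)=e^{-\gamma S_t(2^{-n}y)}1_{2^nQ}(y), \tag{2.9}$$
and
$$\int g_Q=M_t(Q),\qquad \sup g_Q\le w_Q,\qquad\|g_Q\|_\beta\le Cw_Q .$$
The same factorisation shows that, for a fixed cube $Q$, the event $\{\mu(Q)>0\}$ is independent of every $\mathcal F_t$. It has positive probability by (2.7), and therefore probability one.

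**Lemma 2.3.** *For distinct $Q,Q'\in\mathcal D_n$,*
$$\mathbb E[(\mu(Q)\mu(Q'))^{\sigma/2}\mid\mathcal F_{n\ell}]\le C(w_Qw_{Q'})^{\sigma/2},\qquad \mathbb E(\mu(Q)\mu(Q'))^{\sigma/2}\le C2^{n(d\delta^2-d)} .$$

*Proof.* The second bound follows from the first by (2.2) and Cauchy–Schwarz. If the cubes do not touch, the first follows from (2.9), independence, and $\mathbb EY^{\sigma/2}<\infty$.

For touching cubes, (2.9) reduces the claim to $n=0$. Partition $Q\times Q'$ into products $R\times R'$, where $R,R'\in\mathcal D_j$ do not touch but their parents do. There are $O(2^{j(d-1)})$ such products at level $j$. By subadditivity of $x\mapsto x^{\sigma/2}$, the expectation is at most $C\sum_j2^{j(d\delta^2-1)}$, which is finite. ∎

## 3. The tail

**Proposition 3.1.** *For all Borel $g\ge0$ vanishing outside $\Lambda$ and all $\lambda>0$,*
$$\Big|\mathbb P(\mu(g)>\lambda)-\frac{\int g}{\gamma\lambda}\Big|\le C(\|g\|_\beta/\lambda)^{1+\delta}.$$

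A *cutoff* is a function $\phi\in C^2[0,\infty)$ that vanishes on $[0,1/2]$ and is constant on $[2,\infty)$. It need not be monotone. Put
$$\|\phi\|=\sup|\phi''|,\qquad c_\phi=\int\phi'(u)\,\frac{du}u .$$
The following lemma reduces general weights to constant ones.

**Lemma 3.2.** *For every cutoff $\phi$ and every $g$ as above,*
$$\Big|\mathbb E\phi(\mu(g))-\int\mathbb E\phi(g(x)Y)\,dx\Big|\le C\|\phi\|\,\|g\|_\beta^\sigma .$$

*Proof.* For a nonnegative vector $z$ with a bounded number of coordinates, set
$$H(z)=\phi\Big(\sum_iz_i\Big)-\sum_i\phi(z_i),\qquad\Pi(z)=\sum_{i\ne j}(z_iz_j)^{\sigma/2}.$$
Write $y_i=\sum_{j\ne i}z_j$. The derivative $\partial_iH=\phi'(z_i+y_i)-\phi'(z_i)$ vanishes when $z_i\ge2$. Hence
$$|z_i\partial_iH(z)|\le C\|\phi\|(z_i\wedge1)(y_i\wedge1)\le C\|\phi\|\Pi(z).$$
Integrating along the ray from $0$ gives
$$|H(z)|\le C\|\phi\|\Pi(z). \tag{3.1}$$
Moreover, if $b$ and all the $a_i$ lie in $[a_-,a_+]\subset[0,\infty)$, then
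$$|H((a_iz_i)_i)-H(bz)|\le C\|\phi\|(a_+-a_-)\,a_+^\delta\,\Pi(z). \tag{3.2}$$
When $a_-\le a_+/2$, this follows from (3.1). Otherwise, integrate the derivative bound along the segment between the two vectors.

By (3.1) and Lemma 2.3, replacing $\mathbb E\phi(\mu(g))$ by $\sum_{Q\in\mathcal D_0}\mathbb E\phi(\mu(g1_Q))$ costs at most $C\|\phi\|(\sup g)^\sigma$. So we may assume that $g$ vanishes outside $[0,1)^d$. All cubes below are subcubes of $[0,1)^d$.

Write $H_Q(g)=H((\mu(g1_R))_R)$, where $R$ runs over the children of $Q$. Telescoping gives
$$\mathbb E\phi(\mu(g))=\sum_{j<n}\sum_{Q\in\mathcal D_j}\mathbb EH_Q(g)+\sum_{Q\in\mathcal D_n}\mathbb E\phi(\mu(g1_Q)).$$
For a constant weight, stationarity shows that the terms depend only on the level of $Q$. Apply the identity to the constant weight $g(x)$ and integrate in $x$:
$$\int\mathbb E\phi(g(x)Y)\,dx=\sum_{j<n}\sum_{Q\in\mathcal D_j}\frac1{|Q|}\int_Q\mathbb EH_Q(g(x))\,dx+\sum_{Q\in\mathcal D_n}\frac1{|Q|}\int_Q\mathbb E\phi(g(x)\mu(Q))\,dx .$$

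For each child $R$ of $Q$ we have $\mu(g1_R)=a_R\mu(R)$, with $a_R\in[\inf_Qg,\sup_Qg]$. By (3.2) and Lemma 2.3, the level-$j$ terms of the two identities therefore differ by at most
$$C\|\phi\|(\sup g)^\delta\,2^{j(d\delta^2-d)}\sum_{Q\in\mathcal D_j}\operatorname{osc}_Qg\le C\|\phi\|\,\|g\|_\beta^\sigma\,2^{j(d\delta^2-\beta)} .$$
This is summable in $j$.

For the final sums, use $|\phi(u)-\phi(v)|\le C\|\phi\||u-v|^p$ with $p<1$. By (2.2), (2.9) and Jensen's inequality, they differ by at most
$$C\|\phi\|\,\|g\|_\beta^p\,2^{n(d(1-p)^2-\beta p)}.$$
For $p$ close to $1$, this tends to $0$ as $n\to\infty$. ∎

**Lemma 3.3.** *Let $0<\delta'<\delta$. For every cutoff $\phi$ and all $0\le a\le1$,*
$$|\mathbb E\phi(aY)-ac_\phi/\gamma|\le C\|\phi\|a^{1+\delta'} .$$

*Proof.* Let $R=[0,\frac12)^d$. By (3.1) and Lemma 2.3,
$$\mathbb E\phi(aY)=2^d\,\mathbb E\phi(a\mu(R))+O(\|\phi\|a^\sigma).$$
Apply Lemma 3.2 to $a\mu(R)=\mu'(ag_R)$, conditionally on $\mathcal F_\ell$. For each $y\in[0,1)^d$, the variable $g_R(y)$ has the law of $W=e^{-\gamma S_\ell(0)}$. Taking $W$ independent of $Y$, we obtain
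$$\mathbb E\phi(aY)=2^d\,\mathbb E\phi(aWY)+O(\|\phi\|a^\sigma). \tag{3.3}$$

Put $F(x)=e^x\,\mathbb E\phi(e^{-x}Y)$. By Lemma 2.2, $|F(x)|\le C\|\phi\|\min\{e^x,1+x_+\}$. Under the law $2^dW\,\mathbb P$, the variable $-\log W$ has distribution $\tau=N(0,2d\ell)$. So (3.3) gives the Poisson equation
$$F-\tau*F=\psi,\qquad|\psi(x)|\le C\|\phi\|\min\{e^x,e^{-\delta x}\}.$$

The transform $\tilde\psi(z)=\int e^{zx}\psi(x)\,dx$ is holomorphic for $-1<\Re z<\delta$, and is $O(\|\phi\|)$ on the strip $|\Re z|\le\delta'$. For $-1<\Re z<0$, the transform of $\tau*F$ equals
$$\tilde\psi(z)\,\frac{e^{d\ell z^2}}{1-e^{d\ell z^2}} .$$
This function has Gaussian decay in $\Im z$. The nonzero zeros of the denominator satisfy $|\Re z|\ge\sqrt{\pi/(d\ell)}>\delta$. So the only possible pole in $|\Re z|\le\delta'$ is at $0$, and it has order at most two.

Invert the transform on the line $\Re z=-\delta'$ and move the line to $\Re z=\delta'$. This gives constants $b_0,b_1$ such that
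$$F(x)=b_1x+b_0+O(\|\phi\|e^{-\delta'x})\qquad(x\ge0).$$
On the other hand, (2.4) gives
$$\int_{-\infty}^xF=\int\phi'(u)\,\mathbb E[Y\wedge ue^x]\,\frac{du}u=(c_\phi/\gamma+o(1))\,x .$$
Hence $b_1=0$ and $b_0=c_\phi/\gamma$. ∎

The next lemma lets us remove the cutoff without loss in the exponent.

**Lemma 3.4.** *The function $x\mapsto\mathbb P(\mu(g)>e^x)$ is smooth. Each of its derivatives is bounded, uniformly over bounded Borel $g\ge0$ vanishing outside $\Lambda$.*

*Proof.* The kernel $K$ is integrable and compactly supported. Since $\hat\kappa\ge0$ and $\hat\kappa(0)>0$,
$$\hat K(\xi)=\int_0^\infty e^{-du}\hat\kappa(e^{-u}\xi)\,du\ge c(1+|\xi|)^{-d}. \tag{3.4}$$
Choose $\chi\in C_c^\infty$ equal to $1$ on $\Lambda$. Then $\hat\vartheta=\hat\chi/\hat K$ defines a real Schwartz function $\vartheta$ with $K*\vartheta=\chi$.

The $L^2$ limit $N=\lim_t\int\vartheta X_t$ is Gaussian, with some variance $v>0$. Also $\mathbb E[NX_t(x)]=K_t*\vartheta(x)$, which tends to $1$ uniformly on $\Lambda$. The family $X'_t=X_t-v^{-1}N\,K_t*\vartheta$ is independent of $N$. Hence so is
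$$e^{-\gamma N/v}\mu(g)=\lim_{t\to\infty}\sqrt{\pi t/2}\int g\,e^{\gamma X_t'-dt}dx,$$
where the limit is in probability. The function in the lemma is therefore a mixture of translates of one fixed Gaussian tail function, and possibly of the zero function. ∎

*Proof of Proposition 3.1.* The range of allowed $\delta$ is open, so it suffices to prove the bound with exponent $1+\delta''$ for arbitrary $0<\delta''<\delta'<\delta$. By homogeneity, take $\lambda=1$. We may assume that $\epsilon:=\|g\|_\beta\in(0,1]$, since otherwise the bound is trivial.

Choose $\rho\in C_c^\infty(-\frac12,\frac12)$ with $\int\rho=1$ and $\int v^i\rho(v)\,dv=0$ for $1\le i<k$. For $0<\eta\le1$, define a cutoff by
$$\phi'(u)=\eta^{-1}\rho(\eta^{-1}\log u).$$
Then $c_\phi=1$ and $\|\phi\|\le C\eta^{-2}$. Put $J(x)=e^x\,\mathbb P(\mu(g)>e^x)$. Lemma 3.4 and Taylor's formula give
$$\mathbb E\phi(\mu(g))=\int\rho(v)J(\eta v)\,dv=J(0)+O(\eta^k).$$
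By Lemmas 3.2 and 3.3,
$$\Big|\mathbb P(\mu(g)>1)-\gamma^{-1}\int g\Big|\le C_k\big(\eta^k+\eta^{-2}\epsilon^{1+\delta'}\big).$$
Take $\eta=\epsilon^{(\delta'-\delta'')/2}$ and $k$ large. ∎

## 4. The modulus of continuity

**Proposition 4.1.** *The conclusions of Theorem 2 hold for $\mu$.*

An admissible $g$ lies between two nonnegative dyadic step functions with rational values whose $\mu$-integrals are arbitrarily close. There are countably many such functions, and $\omega_g$ is monotone in $g$. So it suffices to treat one fixed nonzero step function $g$, which we may assume vanishes outside $\Lambda$. Write
$$\nu=g\mu,\qquad\omega=\omega_g,\qquad Z=\mu(g)/\sqrt{\pi d}\in(0,\infty).$$
In this section we take $\delta$ so small that $\sigma\le5/4$.

Call a nondecreasing sequence of positive integers $(n_j)$ *sparse* if $\sum n_j^{-1/4}<\infty$. For such a sequence put
$$t_j=n_j\ell,\qquad\mathcal H_j=\mathcal F_{t_j},\qquad m_j=\max_{Q\in\mathcal D_{n_j}}\nu(Q).$$

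**Lemma 4.1.** *Let $(n_j)$ be sparse, and let $\lambda_j$ be deterministic numbers with $\lambda_j\ge n_j^{-3/5}$ for large $j$. The following hold almost surely as $j\to\infty$.*

*(i)*
$$\mathbb P(m_j\le\lambda_j\mid\mathcal H_j)=\exp\Big(-\frac{Z+o(1)}{\sqrt{t_j}\,\lambda_j}\Big)+O(n_j^{-1/4}).$$

*(ii) With $C_0=1+2\cdot3^d$, there are $\mathcal H_{j+1}$-measurable variables $\tilde m_j$ such that*
$$e_j:=\mathbb P(|m_j-\tilde m_j|>\lambda_j\mid\mathcal H_{j+1})\le C_0\frac{Z+o(1)}{\sqrt{t_{j+1}}\,\lambda_j}+O(n_j^{-1/4}).$$

*(iii) With $a=\log(4d)$, for all large $j$,*
$$\omega(t_j+a)-2^dn_j^{-3/5}\le m_j\le\omega(t_j-a).$$

*Proof.* Put $\Theta_n=M_{n\ell}(g)/\gamma$. By Lemma 2.2, $\sqrt{t_j}\,\Theta_{n_j}\to Z$ almost surely. By (2.3) and Borel–Cantelli, $\mathcal E_{n_j}\le1/n_j$ eventually. Hence, eventually,
$$\mathcal E_{n_j}\lambda^{-\sigma}\le n_j^{-1/4}\qquad\text{for all }\lambda\ge n_j^{-3/5}. \tag{4.1}$$

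Let $n$ be so large that $g$ is constant on each cube of $\mathcal D_n$, and write $\mathbb P_n=\mathbb P(\,\cdot\mid\mathcal F_{n\ell})$. Let $Q\ne Q'$ be cubes of $\mathcal D_n$ and let $\lambda>0$. From (2.9), Proposition 3.1, Lemma 2.3 and Markov's inequality we get
$$\Big|\mathbb P_n(\nu(Q)>\lambda)-\frac{M_{n\ell}(g1_Q)}{\gamma\lambda}\Big|\le C(w_Q/\lambda)^\sigma, \tag{4.2}$$
$$\mathbb P_n(\nu(Q)>\lambda)\le C(w_Q/\lambda)^{\sigma/2},\qquad\mathbb P_n(\nu(Q)\wedge\nu(Q')>\lambda)\le C(w_Qw_{Q'})^{\sigma/2}\lambda^{-\sigma}. \tag{4.3}$$
Under $\mathbb P_n$, the variable $\nu(Q)$ is independent of the family of masses of all cubes that do not touch $Q$.

(i) We use the Chen–Stein bound [AGG, Theorem 1] in the following form. Suppose each event $A_i$ in a finite family is independent of the family of events indexed outside a set $N_i\ni i$. Then
$$\Big|\mathbb P\Big(\bigcap_iA_i^c\Big)-e^{-\sum_i\mathbb P(A_i)}\Big|\le\sum_i\sum_{k\in N_i}\mathbb P(A_i)\mathbb P(A_k)+\sum_i\sum_{k\in N_i\setminus\{i\}}\mathbb P(A_i\cap A_k).$$
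Together with (4.2) and (4.3), this gives
$$\big|\mathbb P_n(\max_Q\nu(Q)\le\lambda)-e^{-\Theta_n/\lambda}\big|\le C\mathcal E_n\lambda^{-\sigma}.$$
Now apply (4.1).

(ii) Take $n=n_{j+1}$ and $\lambda=\lambda_j$. For $R\in\mathcal D_n$ put $\xi_R=\nu(R)\wedge\lambda$, and define
$$\tilde m_j=\max_{Q\in\mathcal D_{n_j}}\sum_{R\subset Q}\mathbb E_n\xi_R .$$
Integrating (4.2) gives
$$\sum_R\mathbb E_n\xi_R^2\le2\lambda\Theta_n+C\lambda^{2-\sigma}\mathcal E_n.$$
The conditional variance of $\sum_{R\subset Q}\xi_R$ is at most $3^d\sum_{R\subset Q}\mathbb E_n\xi_R^2$.

If $|m_j-\tilde m_j|>\lambda$, then either some $\nu(R)$ exceeds $\lambda$, or one of the sums $\sum_{R\subset Q}\xi_R$ differs from its conditional mean by more than $\lambda$. By (4.2) and Chebyshev's inequality,
$$e_j\le C_0\Theta_n/\lambda+C\mathcal E_n\lambda^{-\sigma}.$$
Again apply (4.1).

(iii) The upper bound holds because each cube of $\mathcal D_{n_j}$ lies in a ball of radius $e^{a-t_j}$.

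For the lower bound, (4.3) shows that the conditional probability that two distinct touching cubes both have mass above $n_j^{-3/5}$ is at most $C\mathcal E_{n_j}n_j^{3\sigma/5}$. This is summable by (4.1). By (B1) below, the event occurs only finitely often. A ball of radius $e^{-a-t_j}$ meets at most $2^d$ cubes, and they touch pairwise. ∎

We use two conditional Borel–Cantelli facts about random variables $\xi_j\in[0,1]$.

**(B1)** Almost surely on $\{\sum\mathbb E[\xi_j\mid\mathcal H_j]<\infty\}$, we have $\sum\xi_j<\infty$. No adaptedness is needed: the sum of the $\xi_j$ over those $j$ with $\sum_{i\le j}\mathbb E[\xi_i\mid\mathcal H_i]\le R$ has mean at most $R$.

**(B2)** (Lévy.) If $\xi_j$ is $\mathcal H_{j+1}$-measurable, then almost surely on $\{\sum\mathbb E[\xi_j\mid\mathcal H_j]=\infty\}$,
$$\sum_{i\le j}\xi_i\sim\sum_{i\le j}\mathbb E[\xi_i\mid\mathcal H_i].$$

*Proof of Proposition 4.1.* Since $h$ is monotone, for any $c>0$ and $b>1$ the integral in (a) converges if and only if $\sum_jb^{-j/2}/h(cb^j)$ converges. Throughout, we discard finitely many initial indices as needed.

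**Part (a), convergent case.** Take $n_j=2^j$ and $\lambda_j=\varepsilon h(4t_j)$. Then $\sum(\sqrt{t_j}\lambda_j)^{-1}<\infty$, and in particular $\sqrt{n_j}\lambda_j\to\infty$. By (i) and (B1), $m_j\le\lambda_j$ eventually. By (iii), for large $j$ and $t\in[2t_j,4t_j]$,
$$\omega(t)\le2\lambda_j\le2\varepsilon h(t).$$
Let $\varepsilon\to0$.

**Part (a), divergent case.** Take $n_j=b^j$, with an integer $b>(3C_0)^2$. Put
$$u_j=\min\Big\{1,\frac1{\sqrt{t_j}\,h(t_j/2)}\Big\},\qquad v_j=\frac{u_j}{\sum_{i\le j}u_i},\qquad\lambda_j=\frac1{\sqrt{t_j}\,v_j}.$$
Since $\sum u_j=\infty$, we have $v_j\to0$, $\sum v_j=\infty$, and $\lambda_j/h(t_j/2)\to\infty$.

Let $\xi_j=\mathbb P(m_j>3\lambda_j\mid\mathcal H_{j+1})$. By (i) and (B2),
$$\sum_{i\le j}\xi_i\sim\frac Z3\sum_{i\le j}v_i .$$
By (ii), $e_j\to0$ and
$$\sum_{i\le j}e_i\le\Big(\frac{C_0Z}{\sqrt b}+o(1)\Big)\sum_{i\le j}v_i .$$
Now $\xi_j\le1\{\tilde m_j>2\lambda_j\}+e_j$, and $C_0/\sqrt b<1/3$. Hence $\tilde m_j>2\lambda_j$ for infinitely many $j$. Along these indices,
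$$\mathbb P(m_j>\lambda_j\mid\mathcal H_{j+1})\ge1-e_j\to1.$$

For fixed $k$, Lévy's zero–one law says that $\mathbb P(\bigcup_{i\ge k}\{m_i>\lambda_i\}\mid\mathcal H_{j+1})$ converges to the indicator of this union. That indicator must therefore equal $1$. So $m_j>\lambda_j$ infinitely often, almost surely. Since $\omega(t_j/2)\ge m_j$ for large $j$, the upper limit is infinite.

**Part (b), lower bound.** Put $r(t)=1/(\sqrt t\log\log t)$. For rational $z>0$, part (i) gives
$$\mathbb P(m_j\le zr(t_j)\mid\mathcal H_j)=(\log t_j)^{-Z/z+o(1)}+O(n_j^{-1/4}). \tag{4.4}$$
Fix $\theta>1$ and take $n_j=\lceil\theta^j\rceil$. On $\{z<Z\}$ the right side of (4.4) is summable. By (B1), $\liminf m_j/r(t_j)\ge Z$.

For $t\in[t_{j-1}-a,\,t_j-a]$ we have $\omega(t)\ge m_j$ and $r(t)\le(\sqrt\theta+o(1))\,r(t_j)$. Hence $\liminf\omega(t)/r(t)\ge Z/\sqrt\theta$. Let $\theta\downarrow1$.

**Part (b), upper bound.** Fix rational $\theta>1$, $z>0$ and $\varepsilon>0$, and take $n_j=\lceil\exp(j^\theta)\rceil$. Apply (ii) with $\lambda_j=\varepsilon r(t_j)$. Then
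$$e_j=O\big(\sqrt{n_j/n_{j+1}}\,\log j+n_j^{-1/4}\big),$$
which is summable. By (B1), $|m_j-\tilde m_j|\le\varepsilon r(t_j)$ eventually.

On $\{z>\theta Z\}$, the probabilities in (4.4) have infinite sum. By (B2), so do the variables
$$\mathbb P(m_j\le zr(t_j)\mid\mathcal H_{j+1})\le1\{\tilde m_j\le(z+\varepsilon)r(t_j)\}+e_j .$$
On this event, it follows that $m_j\le(z+2\varepsilon)r(t_j)$ infinitely often. By (iii), $\liminf\omega(t)/r(t)\le z+2\varepsilon$ there. Varying $\theta$, $z$ and $\varepsilon$ gives $\liminf\omega(t)/r(t)\le Z$. ∎

In particular, $\mu$ has no atoms. The measure $\mu_{\sqrt2}$ of [BKNSW] is a positive continuous function times $\mu$, for the seed $(1-|x|)_+$. So the example in the introduction follows directly from Proposition 4.1.

## 5. General fields

Let $V$ be the interior of a finite union of closed cubes contained in $U$. Fix a smooth radial seed $\kappa_0$, with kernel $K^0$ and chaos $\mu^0$. Fix $0<\alpha<\min\{2,s-d\}$. Call a centred Gaussian field $G$ on $\overline V$ *regular* if $\mathbb E|G(x)-G(y)|^2\le C|x-y|^\alpha$.

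**Lemma 5.1.** *(a) There are regular fields $G_1,G_2$ such that, on $V\times V$,*
$$C_X+\operatorname{Cov}G_1=K^0(x-y)+\operatorname{Cov}G_2 .$$

*(b) If $X$ is non-degenerate, there are a seed of exponent $\alpha$ with kernel $K$, an integer $i\ge0$, and a regular field $G$ such that, on $V\times V$,*
$$C_X=K(2^i(x-y))+\operatorname{Cov}G .$$

*Proof.* For a kernel $R$, write $R[\rho]=\iint R(x,y)\rho(x)\rho(y)\,dx\,dy$. The function
$$K^0(x)+\log|x|=c+\int_0^1(1-\kappa_0(ux))\,\frac{du}u$$
is smooth. So near $\overline V\times\overline V$ we have $C_X=K^0(x-y)+L_0$, with $L_0\in H^s(\mathbb R^{2d})$ symmetric. Thus
$$|L_0[\rho]|\le C\|\rho\otimes\rho\|_{H^{-s}}\le C_1\|\rho\|_{H^{-s/2}}^2. \tag{5.1}$$
The difference of the Dirac masses at $x$ and $y$ has squared $H^{-(d+\alpha)/2}$ norm $O(|x-y|^\alpha)$. Hence a continuous covariance $R$ with $R[\rho]\le C\|\rho\|^2_{H^{-(d+\alpha)/2}}$ belongs to a regular field.

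(a) Let $G_1$ be the stationary field with covariance form $C_1\|\rho\|_{H^{-s/2}}^2$. Let $G_2$ have covariance $L_0+\operatorname{Cov}G_1$, which is positive semidefinite by (5.1).

(b) Take $\kappa(x)=e^{-|x|^\alpha}\kappa_0(x)$, a seed of exponent $\alpha$. The isotropic $\alpha$-stable density is comparable to $(1+|\xi|)^{-d-\alpha}$. Convolving it with the nonnegative Schwartz function $\hat\kappa_0$ shows that $\hat\kappa\asymp(1+|\xi|)^{-d-\alpha}$.

The radial functions $\hat\kappa$ and $\hat\kappa_0$ have equal integrals. By the identity in (3.4), the Fourier transform of $K^0-K(2^i\cdot)$ is therefore
$$p_i(\xi)=|\xi|^{-d}\Big(\int_{2^{-i}|\xi|}^\infty\hat\kappa(r)r^{d-1}dr-\int_{|\xi|}^\infty\hat\kappa_0(r)r^{d-1}dr\Big).$$
Each $p_i$ is bounded, and is comparable to $|\xi|^{-d-\alpha}$ at infinity. As $i\to\infty$, the functions $p_i$ increase uniformly to $\hat K^0\asymp(1+|\xi|)^{-d}$. Hence $p_i\ge c(1+|\xi|)^{-d-\alpha}$ for all large $i$, with $c$ independent of $i$.

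It remains to show that the continuous kernel $R_i=C_X-K(2^i(x-y))$ is positive semidefinite on $V$ for some $i$. Suppose not, and choose $\rho_i\in C_c^\infty(V)$ with $\|\rho_i\|_{H^{-s/2}}=1$ and $R_i[\rho_i]<0$.

By (5.1), the integrals $\int p_i|\hat\rho_i|^2$ are bounded above. So $(\rho_i)$ is bounded in $H^{-(d+\alpha)/2}$. By Rellich's theorem, a subsequence converges in $H^{-s/2}$ to some $\rho\ne0$ supported in $\overline V$. Fatou's lemma and (5.1) give
$$K^0[\rho]+L_0[\rho]\le0,$$
and in particular $\rho\in H^{-d/2}$. Mollifying $\rho$ now contradicts non-degeneracy. ∎

To identify the measures, we use the uniqueness theorem of Junnila and Saksman [JS, Theorem 1.1]:

> Consider two sequences of Hölder Gaussian fields on a compact subset of $\mathbb R^d$. Suppose that the differences of their covariances are uniformly bounded, and tend to $0$ uniformly away from the diagonal. Form their normalised exponentials with respect to the same sequence of reference measures. If one sequence of measures converges in law to an almost surely non-atomic measure, then the other converges in law to the same measure.

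We apply it with $\varepsilon=e^{-t}$ and reference measures $\sqrt{\pi t/2}\,dx$, taking each regular field independent of the field to which it is added. The approximating covariances are all $\min\{t,\log(1/|x-y|)\}+O(1)$, and by Lemma 5.1 their limits agree off the diagonal.

Write $f_G=e^{\gamma G-d\,\mathbb EG^2}$. On $V$ we obtain
$$f_{G_1}\mu_X\overset{\rm law}=f_{G_2}\mu^0 . \tag{5.2}$$
If $X$ is non-degenerate, we also obtain, jointly in $g$ supported in $V$,
$$\mu_X(g)\overset{\rm law}=\mu(\tilde g),\qquad\tilde g(y)=2^{-id}(gf_G)(2^{-i}y), \tag{5.3}$$
with $G$ independent of $\mu$.

*Proof of Theorem 2.* For fixed $h$, the conclusion is a property of a measure on $V$. It can be tested on countably many step functions, so it is measurable. It is preserved when the measure is multiplied by a positive continuous function, because it concerns all admissible $g$ simultaneously.

By Proposition 4.1 and (5.2), the restriction of $\mu_X$ to $V$ has this property almost surely. Exhaust $U$ by countably many sets $V$. ∎

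*Proof of Theorem 1(a).* The quantity $\|g\|_\beta$ is nondecreasing in $\beta$. So we may decrease $\beta$ slightly and choose $\alpha$ with
$$d\delta^2<\beta<\alpha/2,\qquad \alpha<\min\{2,s-d\}.$$
Choose $V\supset A$. In (5.3) we have
$$\mathbb E\int\tilde g=\int g,\qquad\|\tilde g\|_\beta\le C\|f_G\|_{C^\beta(\overline V)}\|g\|_\beta .$$
The Hölder norm of $f_G$ has moments of all orders. Apply Proposition 3.1 conditionally on $G$ and take expectations. ∎

*Proof of Theorem 1(b).* Put $Y_1=\mu_X(Q)$ and $Y_2=\mu_X(Q')$. We first show that
$$\mathbb E[Y_1\wedge Y_2]<\infty,\qquad\mathbb E(Y_1\wedge Y_2)^p=\infty\quad\text{for }p>1+1/\sqrt d. \tag{5.4}$$
In (5.3), bound the independent factor $f_G$ by its supremum or its infimum. This reduces (5.4) to the same claim for $\mu$ and the cubes $2^iQ$, $2^iQ'$.

The first claim follows from Lemma 2.3, since $Y_1\wedge Y_2\le\sqrt{Y_1Y_2}$.

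For the second, consider the pairs $R,R'\in\mathcal D_n$ that face each other across the common face. For large $n$ there are at least $c2^{n(d-1)}$ such pairs, and they are disjoint. Hence
$$(Y_1\wedge Y_2)^p\ge\sum_{(R,R')}(\mu(R)\wedge\mu(R'))^p .$$
By (2.9), the lower bound in (2.2), and positivity of $\mu$ on cubes, each term has mean at least $c2^{n(d(p-1)^2-d)}$. The sum therefore has mean at least $c2^{n(d(p-1)^2-1)}$, which tends to infinity. This proves (5.4).

Now set
$$\Delta_\lambda=Y_1\wedge\lambda+Y_2\wedge\lambda-(Y_1+Y_2)\wedge\lambda .$$
Then
$$\lambda\,1\{Y_1\wedge Y_2>\lambda\}\le\Delta_\lambda\le Y_1\wedge Y_2,$$
and $\Delta_\lambda=0$ for $\lambda\ge Y_1+Y_2$. By dominated convergence, $\mathbb E\Delta_\lambda\to0$. Also
$$\mathbb E\Delta_\lambda=\int_0^\lambda\big(\mathbb P(Y_1>u)+\mathbb P(Y_2>u)-\mathbb P(Y_1+Y_2>u)\big)\,du .$$

Suppose all three remainders were $O(u^{-1-\delta})$. The leading terms in the integrand cancel, and its integral over $(0,\infty)$ is zero. So $\mathbb E\Delta_\lambda=O(\lambda^{-\delta})$, and therefore
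$$\mathbb P(Y_1\wedge Y_2>\lambda)=O(\lambda^{-1-\delta}).$$
For $\delta>1/\sqrt d$, this contradicts (5.4). ∎
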